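\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bfa{{\mathbf a}}\def\bfh{{\mathbf h}}\def\bfn{{\mathbf n}}\def\bfv{{\mathbf v}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfgam{{\boldsymbol\gamma}}\def\bfxi{{\boldsymbol\xi}}
\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grA{{\mathfrak A}}\def\grB{{\mathfrak B}}\def\grJ{{\mathfrak J}}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}\def\grR{{\mathfrak R}}
\def\grS{{\mathfrak S}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Short proofs of subconvexity]{Short proofs of subconvexity in\\
inhomogeneous Vinogradov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

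\begin{abstract}
Let $J_{s,k}(X;\bfh)$ count the solutions of
$\sum_{i=1}^s(x_i^j-y_i^j)=h_j$ $(1\le j\le k)$ in integers $1\le x_i,y_i\le X$, where
$(h_1,\ldots,h_{k-1})\ne\mathbf 0$. Wooley obtained subconvex bounds for this number when
$s<k(k+1)/2$, and a conditional asymptotic formula when $s=k(k+1)/2$. We derive the bounds
from a single inequality. We derive the asymptotic formula, uniformly in $\bfh$, by
truncating the Weyl sum and applying Bessel's inequality. An appendix shows that for fixed
$\bfh$ the formula holds unconditionally.
\end{abstract}
\maketitle

\section{Introduction}
The circle method seldom produces an error term smaller than the square root of the number
of points being searched. Inhomogeneous Vinogradov systems are among the few problems in
which it does. Given $\bfh\in\dbZ^k$, let $J_{s,k}(X;\bfh)$ be the number of integers
$1\le x_i,y_i\le X$ $(1\le i\le s)$ satisfying
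\begin{equation}\label{1.1}
\sum_{i=1}^s(x_i^j-y_i^j)=h_j\quad(1\le j\le k).
\end{equation}
Throughout, we suppose that $(h_1,\ldots,h_{k-1})\ne\mathbf 0$, we let $l<k$ be the least
index with $h_l\ne0$, and we put
\[
K=\tfrac12k(k+1),\qquad L=\tfrac12l(l+1),\qquad M=\tfrac12(k-l)(k-l+1).
\]
Brandes and Hughes \cite{BH} proved that $J_{s,k}(X;\bfh)=o(X^s)$ for $s<K$. Wooley
\cite{W23} sharpened their estimates and went on to treat the critical case $s=K$. Our
purpose is to give short proofs of his Theorems 1.1 to 1.4, whose numbering we retain. The
first three are upper bounds, uniform in $\bfh$.

\begin{theorem}\label{t1}
Let $k\ge3$, and let $s$ be an integer with
\begin{equation}\label{1.2}
1\le s\le K-\frac{K-L}{2M}.
\end{equation}
Then $J_{s,k}(X;\bfh)\ll X^{s-1/2+\eps}$. When $l\le(k+1)/3$, this range contains every
natural number $s<K$.
\end{theorem}

\begin{theorem}\label{t2}
Let $k\ge3$ and $1\le s\le L$. Then $J_{s,k}(X;\bfh)\ll X^{s-1+\eps}$.
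\end{theorem}

\begin{theorem}\label{t3}
Let $k\ge3$ and $1\le s<K$, and put $\delta=M(K-s)/(K-L)$. Then
\[
J_{s,k}(X;\bfh)\ll X^\eps\bigl(X^{s-1/2}+X^{s-\delta}\bigr).
\]
\end{theorem}

Our inputs for these theorems are those of \cite{W23}, namely a shift of the variables and
Vinogradov's mean value theorem. We perform the shift by counting, as in \cite{BH}; Wooley
remarks in \cite[\S4]{W23} that this suffices here. The further simplification is to
integrate over the first $l$ coordinates separately, a device that appears for $l=k-1$ in
\cite[Lemma 3.3]{W23}. The moment of the auxiliary sum then need not be an even integer.
Consequently one inequality, Lemma \ref{l3.1}, replaces the mixed mean values of
\cite[\S3]{W23} and the three separate deductions of \cite[\S4]{W23}.

At the critical point our argument is a different one. Write $e(t)=e^{2\pi it}$,
$\dbT=\dbR/\dbZ$ and $\bfgam(x)=(x,x^2,\ldots,x^k)$, and define
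\begin{gather*}
f_k(\bfalp;X)=\sum_{1\le x\le X}e(\bfalp\cdot\bfgam(x)),\\
I(\bfxi)=\int_0^1e(\bfxi\cdot\bfgam(t))\d t,\qquad
S(q,\bfa)=\sum_{r=1}^qe(\bfa\cdot\bfgam(r)/q).
\end{gather*}
With $n_j=h_jX^{-j}$, the singular integral and singular series are
\begin{align*}
\grJ_k(\bfh)&=\int_{\dbR^k}|I(\bfxi)|^{2K}e(-\bfxi\cdot\bfn)\d\bfxi,\\
\grS_k(\bfh)&=\sum_{q=1}^\infty\sum_{\substack{1\le\bfa\le q\\(q,a_1,\ldots,a_k)=1}}
|q^{-1}S(q,\bfa)|^{2K}e(-\bfa\cdot\bfh/q).
\end{align*}
The \emph{extended main conjecture} \cite[Conjecture 8.1]{W23} is the assertion that, for
real $s\ge\frac12K+1$ and uniformly for measurable $\grB\subseteq\dbT^k$, one has
\begin{equation}\label{1.3}
\int_\grB|f_k(\bfalp;X)|^{2s}\d\bfalp\ll X^\eps\bigl(X^s\mes(\grB)+X^{2s-K}\bigr).
\end{equation}

\begin{theorem}\label{t4}
Let $k\ge3$, and assume the extended main conjecture. Then, uniformly in $\bfh$, one has
\begin{equation}\label{1.4}
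J_{K,k}(X;\bfh)=\grJ_k(\bfh)\grS_k(\bfh)X^K+o(X^K),
\end{equation}
where $0\le\grJ_k(\bfh)\ll1$ and $0\le\grS_k(\bfh)\ll1$.
\end{theorem}

The proof in \cite{W23}, which also takes $k\ge3$, requires $X$ to be large in terms of
$\bfh$. It uses a form of the shift adapted to minor arcs, a mixed mean value estimated
through a system of Diophantine inequalities, and a dissection into four sets of arcs. We
need none of these. We truncate $|f_k|$ a little above $X^{1/2}$. The truncated function is
almost invariant under shifts, so Bessel's inequality forces its Fourier coefficient at
$\bfh$ to be small. This is a quantitative version of the textbook proof of ergodicity for
automorphisms of the torus, and the use of Plancherel's theorem in the shift variable was
suggested, without truncation, in \cite[\S3]{BH}. What the truncation discards is then
bounded directly by \eqref{1.3}.

We apply \eqref{1.3} to a level set, whereas \cite{W23} applies it to boxes. For fixed
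$\bfh$, however, a longer version of the truncation argument needs no conjecture at all
(Theorem \ref{t5}). The unconditional formula was proved for $k=3$ in \cite{W23c}, and we
have not found it in the literature for larger $k$.

In \S2 we recall the mean value theorem and set up the shifts. Theorems \ref{t1} to
\ref{t3} are proved in \S3, and Theorem \ref{t4} in \S4. The unconditional result occupies
the appendix, \S5, on which nothing else depends. We do not discuss the paucity estimate
\cite[Theorem 1.5]{W23}, which rests on unrelated ideas.

The parameter $X$ is large, and statements containing $\eps$ are claimed for all $\eps>0$.
Implied constants may depend on $k$, $s$ and $\eps$, but not on $\bfh$ except in the proof
of Theorem \ref{t5}. We write $\|\cdot\|_p$ for the $L^p$ norm on a torus, and
$\widehat\Phi(\bfh)=\int_{\dbT^k}\Phi(\bfalp)e(-\bfalp\cdot\bfh)\d\bfalp$.

\section{Mean values and shifts}
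Vinogradov's mean value theorem \cite{BDG,W16,W19} states that for $k\ge1$ and real $p>0$,
\begin{equation}\label{2.1}
\int_{\dbT^k}|f_k(\bfalp;X)|^p\d\bfalp\ll X^\eps\bigl(X^{p/2}+X^{p-K}\bigr).
\end{equation}
Its case of degree $l$ shows that, uniformly in $\alpha_{l+1},\ldots,\alpha_k$,
\begin{equation}\label{2.2}
\int_{\dbT^l}|f_k(\bfalp;X)|^{2L}\d\alpha_1\cdots\d\alpha_l\le J_{L,l}(X;\mathbf 0)
\ll X^{L+\eps},
\end{equation}
because the integral counts the solutions of the homogeneous system of degree $l$ with
weights of modulus one.

For $z\in\dbZ$, let $U_z$ be the lower triangular $k\times k$ matrix with entries
$\binom jiz^{j-i}$ in row $j$ and column $i\le j$. The binomial theorem gives
\begin{equation}\label{2.3}
\bfgam(x+z)=\bfgam(z)+U_z\bfgam(x),
\end{equation}
and hence
\begin{equation}\label{2.4}
\sum_{z<x\le z+X}e(\bfalp\cdot\bfgam(x))=e(\bfalp\cdot\bfgam(z))f_k(U_z^T\bfalp;X).
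\end{equation}
Since $U_z$ is integral with determinant $1$, the map $U_z^T$ preserves measure on
$\dbT^k$.

\section{The subconvex bounds}
All three bounds are contained in the following estimate.

\begin{lemma}\label{l3.1}
Let $k\ge2$ and $L\le s<K$, and put $\theta=(K-s)/(K-L)$. Then
\[
J_{s,k}(X;\bfh)\ll X^{s-1+\eps}\|f_{k-l}(\,\cdot\,;X)\|_{1/\theta}.
\]
\end{lemma}

\begin{proof}
By \eqref{2.3}, adding $z$ to every variable in \eqref{1.1} replaces $\bfh$ by $U_z\bfh$.
Thus $J_{s,k}(X;\bfh)\le J_{s,k}(2X;U_z\bfh)$ for $1\le z\le X$. Moreover,
\begin{equation}\label{3.1}
\bfalp\cdot U_z\bfh=\bfalp\cdot\bfh+\sum_{r=1}^{k-l}\beta_rz^r,\qquad\text{where}\quad
\beta_r=\sum_{j=l+r}^k\binom jrh_{j-r}\alpha_j.
\end{equation}
Write $F=|f_k(\bfalp;2X)|$ and $G=|f_{k-l}(\bfbet;X)|$, and note that
$s=(1-\theta)K+\theta L$. Summing over $z$, and using orthogonality and H\"older's
inequality, we obtain
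\[
\lfloor X\rfloor J_{s,k}(X;\bfh)\le\int_{\dbT^k}F^{2s}G\d\bfalp
\le\Bigl(\int_{\dbT^k}F^{2K}\d\bfalp\Bigr)^{1-\theta}
\Bigl(\int_{\dbT^k}F^{2L}G^{1/\theta}\d\bfalp\Bigr)^\theta.
\]
The first integral on the right is $O(X^{K+\eps})$ by \eqref{2.1}. In the second, $G$ does
not involve $\alpha_1,\ldots,\alpha_l$, so we may integrate over these by \eqref{2.2}. The
map $(\alpha_{l+1},\ldots,\alpha_k)\mapsto\bfbet$ has a triangular integer matrix with
non-zero diagonal entries $\binom{l+r}rh_l$, and so preserves measure on $\dbT^{k-l}$.
The second integral is therefore
$O\bigl(X^{L+\eps}\|f_{k-l}(\,\cdot\,;X)\|_{1/\theta}^{1/\theta}\bigr)$, and the lemma
follows.
\end{proof}

\begin{proof}[The proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
Suppose first that $s\le L$. Append $L-s$ pairs $x_i=y_i$ to each solution, and keep only
the first $l+1$ equations. Lemma \ref{l3.1}, in degree $l+1$ and with $\theta=1$, gives
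\[
\lfloor X\rfloor^{L-s}J_{s,k}(X;\bfh)\le J_{L,l+1}(X;h_1,\ldots,h_{l+1})
\ll X^{L-1+\eps}\|f_1(\,\cdot\,;X)\|_1.
\]
The last norm is that of a Dirichlet kernel, and is $O(\log X)$. This proves Theorem
\ref{t2}, and with it Theorem \ref{t3} for $s\le L$.

When $L<s<K$, the bound \eqref{2.1} in degree $k-l$ gives
$\|f_{k-l}(\,\cdot\,;X)\|_{1/\theta}\ll X^\eps(X^{1/2}+X^{1-M\theta})$. Since
$M\theta=\delta$, Theorem \ref{t3} follows from Lemma \ref{l3.1}.

Finally, the upper bound in \eqref{1.2} says precisely that $\delta\ge\frac12$. Also
$(K-L)/(2M)=(k+l+1)/(2(k-l+1))$, which is at most $1$ when $3l\le k+1$. This proves
Theorem \ref{t1}.
\end{proof}

\section{The conditional asymptotic formula}
From now on $k\ge3$, so that $K\ge6$, and we write $f(\bfalp)=f_k(\bfalp;X)$. For
$H\ge1$, define the truncated power
\[
\Phi_H(\bfalp)=\min\{|f(\bfalp)|,H\}^{2K}.
\]
The inhomogeneity of the system enters only through the next lemma.

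\begin{lemma}\label{l4.1}
One has $\widehat\Phi_H(\bfh)\ll H^{2K-1/3}$.
\end{lemma}

\begin{proof}
Let $z\ge1$. By \eqref{2.4}, the numbers $|f(U_z^T\bfalp)|$ and $|f(\bfalp)|$ differ by at
most $2z$, whence $\Phi_H(U_z^T\bfalp)=\Phi_H(\bfalp)+O(zH^{2K-1})$. A change of variable
gives
\begin{equation}\label{4.1}
\widehat\Phi_H(\bfh)=\int_{\dbT^k}\Phi_H(U_z^T\bfalp)e(-\bfalp\cdot U_z\bfh)\d\bfalp,
\end{equation}
and so $\widehat\Phi_H(\bfh)=\widehat\Phi_H(U_z\bfh)+O(zH^{2K-1})$. The vectors $U_z\bfh$
are distinct, since their $(l+1)$-th coordinates are $h_{l+1}+(l+1)h_lz$. By Bessel's
inequality, some $z\in\{1,\ldots,Z\}$ therefore satisfies
$|\widehat\Phi_H(U_z\bfh)|\le Z^{-1/2}H^{2K}$. Take $Z=\lceil H^{2/3}\rceil$.
\end{proof}

The major arcs are routine, and we treat them with three standard facts.
\begin{enumerate}
\item[(a)] For each degree $d\ge1$ and each $\omega>0$ there is a number $\tau>0$ with the
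following property. If $X$ is large and $|f_d(\bfalp;X)|\ge X^{1-\tau}$, then there are
integers $1\le q\le X^\omega$ and $a_j$ with $|q\alpha_j-a_j|\le X^{\omega-j}$
$(1\le j\le d)$. See \cite[Theorem 1.6]{W12}; the case $d=1$ is trivial.
\item[(b)] If $\alpha_j=a_j/q+\xi_jX^{-j}$ $(1\le j\le k)$ and $(q,a_1,\ldots,a_k)=1$, then
\[
f(\bfalp)=Xq^{-1}S(q,\bfa)I(\bfxi)+O\bigl(q(1+|\xi_1|+\ldots+|\xi_k|)\bigr).
\]
See \cite[Theorem 7.2]{Vau}.
\item[(c)] The integral $\grJ_k(\bfh)$ and the series $\grS_k(\bfh)$ converge absolutely,
and continue to do so when the exponent $2K$ is replaced by any $p>K+2$. See
\cite[Theorem 1]{Ark} or \cite[Theorem 3.7]{AKC}.
\end{enumerate}

Put $Q=X^{1/(4k)}$. Let $\grM\subseteq\dbT^k$ be the union of the boxes
$|\alpha_j-a_j/q|\le QX^{-j}$ $(1\le j\le k)$ with $1\le\bfa\le q\le Q$ and
$(q,a_1,\ldots,a_k)=1$, and let $\grm$ be its complement. The boxes are disjoint, and
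$\mes(\grM)\ll Q^{2k+1}X^{-K}\le X^{1-K}$. By (a), there is a number
$\tau=\tau(k)\in(0,1)$ such that
\begin{equation}\label{4.2}
|f(\bfalp)|\le X^{1-\tau}\quad(\bfalp\in\grm).
\end{equation}
On $\grM$, replacing $f$ by the main term in (b) alters $|f|^{2K}$ by $O(Q^2X^{2K-1})$.
The total error is $O(Q^{2k+3}X^{K-1})=o(X^K)$. The main term integrates to $X^K$ times
the product of $\grS_k(\bfh)$ and $\grJ_k(\bfh)$, truncated to $q\le Q$ and
$|\xi_j|\le Q$. By (c), the tails tend to zero uniformly in $\bfh$, and so
\begin{equation}\label{4.3}
\int_\grM|f(\bfalp)|^{2K}e(-\bfalp\cdot\bfh)\d\bfalp=\grJ_k(\bfh)\grS_k(\bfh)X^K+o(X^K).
\end{equation}

Both factors are $O(1)$ by (c), and both are non-negative. Indeed, $|I|^{2K}$ is the
integrable Fourier transform of a probability measure, and $\grJ_k(\bfh)$ is the value at
$\bfn$ of its continuous density. Also, the terms of $\grS_k(\bfh)$ with $q\mid m!$ add
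up to $(m!)^{k-2K}$ times the number of solutions of \eqref{1.1} modulo $m!$, with $s=K$,
and we may let $m\to\infty$.

\begin{proof}[The proof of Theorem \ref{t4}]
Put $H=X^{1/2+1/(24K)}$, so that $H^{2K}=X^{K+1/12}$, and define
\[
\grB=\{\bfalp\in\dbT^k:|f(\bfalp)|>H\},\qquad E=\int_\grB|f(\bfalp)|^{2K-2}\d\bfalp.
\]
Since $\mes(\grB)\le H^{2-2K}E$, the case $s=K-1$ of \eqref{1.3} gives
\[
E\ll X^\eps(X^{1/2}/H)^{2K-2}E+X^{K-2+\eps}.
\]
For small $\eps$ the coefficient of $E$ on the right tends to zero. Hence
$E\ll X^{K-2+\eps}$.

Now $|f|^{2K}=\Phi_H$ outside $\grB$, and $0\le\Phi_H\le|f|^{2K}$ everywhere. Lemma
\ref{l4.1} and \eqref{4.2} therefore show that
\begin{align*}
\Bigl|\int_\grm|f(\bfalp)|^{2K}e(-\bfalp\cdot\bfh)\d\bfalp\Bigr|
&\le|\widehat\Phi_H(\bfh)|+H^{2K}\mes(\grM)+X^{2-2\tau}E\\
&\ll X^{K-1/12}+X^{13/12}+X^{K-2\tau+\eps}.
\end{align*}
This is $o(X^K)$. Adding \eqref{4.3}, we obtain \eqref{1.4} by orthogonality.
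\end{proof}

\section{Appendix: removing the extended main conjecture}
Truncating at the larger height $X^{1-\tau}$ leads to an unconditional result.

\begin{theorem}\label{t5}
Let $k\ge3$, and fix $\bfh\in\dbZ^k$ with $(h_1,\ldots,h_{k-1})\ne\mathbf 0$. Then
\eqref{1.4} holds as $X\to\infty$.
\end{theorem}

Let $\tau$ be as in \eqref{4.2}, and put $H=X^{1-\tau}$ and $\Phi=\Phi_H$. The shifts will
confine $\alpha_k$ to short intervals about rationals of small denominator, where the
following estimate applies.

\begin{lemma}\label{l5.2}
There is a number $\sigma=\sigma(k)>0$ such that, whenever $a\in\dbZ$ and
$1\le q\le X^\sigma$, the integral of $\Phi$ over the set of $\bfalp\in\dbT^k$ with
$|\alpha_k-a/q|\le X^{\sigma-1}$ is $O(X^{K-\sigma})$.
\end{lemma}

Since $\Phi\le H^2|f|^{2K-2}$, this lemma follows from the sharp small cap estimates
conjectured by Demeter, Guth and Wang \cite{DGW}, and proved by Guth and Maldague
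\cite{GM} for $k=3$ and by Jeong and Oh \cite{JO} for $k\ge4$. It is much weaker than
those estimates, and we prove it directly. The proof combines the familiar idea of
sorting wave packets by amplitude (compare \cite{DGW}) with a spacing argument of the kind
used in $k$-th derivative tests (compare \cite{HB}).

We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} in the following
form. Let $1\le N\le X$, and for $0\le i<X/N$ let $G_i$ be a trigonometric polynomial on
$\dbT^k$ with frequencies in
\begin{equation}\label{5.1}
\bfgam(iN)+U_{iN}\{\bfv\in\dbR^k:|v_j|\le2N^j\ (1\le j\le k)\}.
\end{equation}
Then
\begin{equation}\label{5.2}
\Bigl\|\sum_iG_i\Bigr\|_{2K}\ll X^\eps\Bigl(\sum_i\|G_i\|_{2K}^2\Bigr)^{1/2}.
\end{equation}
This is the periodic version of \cite[Theorem 1.2 and Lemma 3.6]{GLYZ}. To obtain it,
divide the $j$-th frequency coordinate by $(2^mN)^j$, where $X\le2^mN<2X$, and note that
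the columns of $U_z$ are $\bfgam^{(j)}(z)/j!$. One passes from $\dbR^k$ to $\dbT^k$ by
multiplying by a Schwartz function whose Fourier support shrinks to the origin.

\begin{proof}[The proof of Lemma \ref{l5.2}]
Put $\rho=\tau/(10k)$. Let $\kappa\in(0,\rho)$ be an exponent supplied by (a) for $d=k$
and $\omega=\rho$, and put $\sigma=\kappa/2$. Write $\lambda=\alpha_k-a/q$. Since
$\Phi\le H^{2k}|f|^{2(K-k)}$, the bound \eqref{2.2} with $k-1$ in place of $l$ shows that
the range $|\lambda|\le X^{\tau-k}$ contributes $O(X^{K-(2k-1)\tau+\eps})$. The remaining
range is covered by $O(\log X)$ sets
\[
\grA=\{\bfalp:(2N)^{-k}\le|\lambda|\le\min\{N^{-k},X^{\sigma-1}\}\},
\]
where $N$ is a power of $2$ with $N^k\gg X^{1-\sigma}$ and $N\le X^{1-10\rho}$. It
suffices to prove that $\int_\grA|f|^{2K}\d\bfalp\ll X^{K-\kappa}$.

For $0\le i<\lfloor X/N\rfloor$, let $F_i$ be the part of $f$ with $iN<x\le(i+1)N$. By
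\eqref{2.1} and \eqref{2.4}, each $F_i$ has $L^{2K}$ norm $O(N^{1/2+\eps})$. So has the
incomplete last block, which we may therefore discard. We have
$|F_i(\bfalp)|=|f_k(U_{iN}^T\bfalp;N)|$, and the last two coordinates of $U_{iN}^T\bfalp$
are
\[
t_i=\alpha_{k-1}+kiN\alpha_k\quad\text{and}\quad\alpha_k.
\]

Put $D=N^{k-1}$, and let $\grR\subseteq\dbT$ be the set of points within $2N^\rho/D$ of a
fraction with denominator at most $N^\rho$. Then $\mes(\grR)\ll N^{3\rho}/D$. Let $W$ be
the Fej\'er kernel of degree $D-1$, so that $W\ge0$, $\int_\dbT W=1$, and
$W(u)\ll D(1+D|u|)^{-2}$ for $|u|\le\frac12$. Define
\[
\phi(t)=\int_\grR W(t-u)\d u\in[0,1].
\]
If $|F_i(\bfalp)|\ge N^{1-\kappa}$, then by (a) the set $\grR$ contains all points within
$N^\rho/D$ of $t_i$, so that $1-\phi(t_i)\ll N^{-\rho}$. Hence, for every $\bfalp$,
\begin{equation}\label{5.3}
F_i(\bfalp)(1-\phi(t_i))\ll N^{1-\kappa}.
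\end{equation}
We estimate $\sum_iF_i\phi(t_i)$ and $\sum_iF_i(1-\phi(t_i))$ separately.

For the first sum, let $\bfalp\in\grA$. The real numbers $kiN\lambda$ are spaced
$\gg1/D$ apart and lie in an interval of length $O(X^\sigma)$, while $kiNa/q$ takes at
most $q$ values modulo $1$. An arc of length $1/D$ in $\dbT$ thus contains $t_i$ for only
$O(X^{2\sigma})$ indices $i$. It follows that $\sum_iW(t_i-u)\ll DX^{2\sigma}$ for all $u$,
and hence that $\sum_i\phi(t_i)\ll X^{4\rho}$. Therefore
\[
\int_\grA\Bigl|\sum_iF_i\phi(t_i)\Bigr|^{2K}\d\bfalp
\ll X^{8K\rho}\sum_i\|F_i\|_{2K}^{2K}\ll X^{K+8K\rho+\eps}(N/X)^{K-1}.
\]
This is $O(X^{K-\rho})$, because $N/X\le X^{-10\rho}$ and $K\ge6$.

For the second sum, put $P=N^k/2$ and $\psi(\lambda)=P^{-1}\sum_{n=1}^Pe(n\lambda)$. Then
$|\psi|\le1$ and $\int_\dbT|\psi|^2=1/P$, and $|\psi(\lambda)|\ge2/\pi$ on $\grA$. Let
$G_i=F_i(1-\phi(t_i))\psi(\lambda)$. Its frequencies have the form
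\[
\bfgam(iN)+U_{iN}\bigl(\bfgam(x)+(0,\ldots,0,m,n)\bigr)\qquad
(1\le x\le N,\ |m|<D,\ 1\le n\le P),
\]
and so lie in \eqref{5.1}. We apply \eqref{5.3} to $2k$ of the $2K$ factors in
$|G_i|^{2K}$. The substitution $\bfalp\mapsto U_{iN}^T\bfalp$ leaves $\lambda$ unchanged,
so \eqref{2.2} with $k-1$ in place of $l$ yields
\[
\|G_i\|_{2K}^{2K}\ll N^{2k(1-\kappa)}\int_{\dbT^k}|\psi(\lambda)|^2
|f_k(\bfalp;N)|^{2(K-k)}\d\bfalp\ll N^{K-2k\kappa+\eps}.
\]
By \eqref{5.2}, and since $N^k\gg X^{1-\sigma}$, we conclude that
\[
\int_\grA\Bigl|\sum_iF_i(1-\phi(t_i))\Bigr|^{2K}\d\bfalp
\ll\Bigl\|\sum_iG_i\Bigr\|_{2K}^{2K}\ll X^{K+\eps}N^{-2k\kappa}\ll X^{K-\kappa}.
\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{t5}]
By \eqref{4.2} we have $\Phi=|f|^{2K}$ on $\grm$. The computation leading to \eqref{4.3},
with the exponent $2K-2>K+2$, gives
\[
\int_\grM\Phi\d\bfalp\le H^2\int_\grM|f|^{2K-2}\d\bfalp\ll X^{K-2\tau}.
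\]
In view of \eqref{4.3}, it remains only to show that $\widehat\Phi(\bfh)=o(X^K)$.

Put $\eta=\sigma/5$ and $Z=\lfloor X^{1-\eta}\rfloor$, and let $1\le z\le Z$. The
difference between $|f(U_z^T\bfalp)|$ and $|f(\bfalp)|$ is bounded by the moduli of two
Weyl sums over intervals of length $z$. By \eqref{2.1} and \eqref{2.4}, each of these has
$L^{2K}$ norm $O(Z^{1/2+\eps})$. H\"older's inequality now gives
\[
\|\Phi\circ U_z^T-\Phi\|_1\ll\|f\|_{2K}^{2K-1}Z^{1/2+\eps}\ll X^{K-\eta/2+2\eps}.
\]
Averaging \eqref{4.1} over $z$ and recalling \eqref{3.1}, we deduce that
\[
|\widehat\Phi(\bfh)|\le Z^{-1}\int_{\dbT^k}\Phi(\bfalp)|f_{k-l}(\bfbet;Z)|\d\bfalp+o(X^K).
\]

Let $\tau'>0$ be supplied by (a) for $d=k-l$ and $\omega=\eta$. By \eqref{2.1}, the points
with $|f_{k-l}(\bfbet;Z)|<Z^{1-\tau'}$ contribute $O(Z^{-\tau'}X^{K+\eps})$. At every other
point there is a natural number $r\le Z^\eta$ for which $r\beta_{k-l}$ lies within
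$Z^{\eta-1}$ of an integer. But $\beta_{k-l}=\binom klh_l\alpha_k$, and $h_l$ is fixed and
non-zero. For large $X$ we therefore have $|\alpha_k-a/q|\le X^{\sigma-1}$ for some
fraction $a/q$ with $q\le X^{2\eta}$. There are at most $X^{4\eta}$ such fractions modulo
$1$, so by Lemma \ref{l5.2} these points contribute
$O(X^{4\eta+K-\sigma})=O(X^{K-\eta})$. This completes the proof.
\end{proof}

\end{document}
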